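\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal{H}_G}
\newcommand{\dH}{\vec{\mathcal{H}}_G}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}_k}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\dv}[2]{d(#1\,\|\,#2)}
\newcommand{\rt}{\rightarrow}
\newcommand{\lt}{\leftarrow}

\title{Switch-based Markov Chains for Sampling Hamiltonian Cycles in Unit Interval Graphs and Clique Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

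\begin{abstract}
We study the sampling of Hamiltonian cycles in graphs that need not be dense. Our main result is that, for an absolute constant $k$, the Markov chain that performs switches of size at most $k$ is rapidly mixing on every Hamiltonian unit interval graph. The same holds for every graph formed by a sequence of cliques, of any number and sizes, with arbitrary edges between consecutive cliques, provided that these edges always include a matching of size $82$. For both classes we obtain a fully polynomial randomised approximation scheme for the number of Hamiltonian cycles. In these graphs the Hamiltonian cycles can be an exponentially small fraction of the $2$-factors, so the approach used for dense graphs does not apply.
\end{abstract}

\section{Introduction}
This paper is about sampling Hamiltonian cycles with switch-based Markov chains when the host graph may be far from dense. We write $G$ for a graph on $n\ge 3$ vertices and $\HH$ for its set of Hamiltonian cycles. Deciding whether $\HH$ is non-empty is NP-complete, so a positive result needs some assumption on $G$.

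Dyer, Frieze and Jerrum \cite{DFJ} gave a polynomial-time sampler, and an approximation scheme for $|\HH|$, for graphs of minimum degree at least $(\frac12+\varepsilon)n$. Their algorithm samples $2$-factors until it finds a connected one, and they asked for a rapidly mixing chain that stays on, or close to, the Hamiltonian cycles. Kleer, Patel and Stroh \cite{KPS} proposed the switch chain for this purpose. They proved that it is irreducible when the minimum degree is at least $n/2+7$, and that it mixes rapidly on dense monotone graphs. Such a graph is covered by two complete bipartite graphs, inside which the cycles of a $2$-factor can be glued together.

Both sampling results rest on the fact that a $1/\mathrm{poly}(n)$ fraction of the $2$-factors are Hamiltonian cycles. Kleer, Patel and Stroh point out that this can fail without a density assumption, and suggest that their argument should extend to graphs made of a \emph{constant} number of complete pieces. With many pieces the fraction can be exponentially small. For instance, the square of a path has one Hamiltonian cycle, but it has a $2$-factor for every partition of the path into intervals of at least three vertices. We show that the switch chain can mix rapidly in spite of this, for any number of complete pieces arranged in a line.\\

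\noindent Two cycles $H,H'\in\HH$ differ by a \emph{$k$-switch} if $|H\triangle H'|\le 2k$, where cycles are viewed as edge sets. We use the \emph{$k$-switch Markov chain} of \cite{KPS}. From the state $H$ it draws $s\in\{1,\dots,k\}$ and then a set $X$ of $2s$ edges of $G$, both uniformly. It moves to $H\triangle X$ if this is a Hamiltonian cycle, and otherwise it stays at $H$. We always take the lazy version of the chain.

\subsection{Our contributions}
A \emph{clique chain} is a graph whose vertices are partitioned into non-empty cliques $Q_1,\dots,Q_m$, called \emph{layers}, so that every edge lies inside a layer or joins two consecutive layers. It is \emph{$t$-linked} if there is a matching of size $t$ between any two consecutive layers. Every unit interval graph is a clique chain. We prove the following, for an absolute constant $k$.
\begin{enumerate}[(i)]
\item The $k$-switch Markov chain is rapidly mixing on all Hamiltonian unit interval graphs.
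\item The $k$-switch Markov chain is rapidly mixing on all $82$-linked clique chains.
\item On both classes there is a fully polynomial randomised approximation scheme (FPRAS) for $|\HH|$. For the second class the layers are part of the input.
\end{enumerate}
The number of layers and their sizes are unrestricted. In (ii) the graph between consecutive layers is arbitrary apart from the matching. To our knowledge no polynomial-time sampler or approximation scheme was known for either class.

The proof compares Hamiltonian cycles with cycle covers. In any bounded range of layers the comparison loses only a polynomial factor, and the difficulty is to stop these factors from multiplying along the chain. To this end we measure, by a number $\Delta_j$, how far a cover is from maximum-entropy behaviour near layer $j$. A deviation costs entropy in every layer in which it persists. On the other hand, the cliques can absorb it within a few layers at a comparable cost. Together these facts force $\Delta_j=O(\log n)$ for almost all Hamiltonian cycles. The left half of one such cycle can then be joined to the right half of another at polynomial cost, which lets us sweep from one cycle to the other.

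The constant $k$ and the exponents of our polynomials are large, and we have not tried to reduce them. Two questions remain open. Can one take $k=2$ for unit interval graphs? And does the switch chain mix rapidly on all monotone graphs, the bipartite counterpart of unit interval graphs? We return to both in Section~\ref{sec:remarks}.

\subsection{Related work}
Takaoka \cite{Tak} proved that the Hamiltonian cycles of a unit interval graph, or of a monotone graph, are connected under $2$-switches. Kazazi \cite{Kaz} strengthened the irreducibility theorem of \cite{KPS} to switches of size at most $4$ under Ore's condition. Neither paper bounds a mixing time. For perfect matchings, rapid mixing of switch chains was shown by Dyer, Jerrum and M\"uller \cite{DJM} on monotone graphs and by Kang and Legrand-Duchesne \cite{KL} under Dirac-type conditions. Our first result is an analogue of the theorem in \cite{DJM} for Hamiltonian cycles.

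Approximate counting of Hamiltonian cycles is also known for dense digraphs \cite{Zhang} and for random regular graphs \cite{FJMRW}, again through a polynomial comparison with factors. A connectivity constraint with an exponential cost is handled in the recent algorithms for Euler tours of Anari \cite{Anari} and of Chen and Liu \cite{CL}. These use exact determinantal or matroid descriptions of the tours, and we know of no such description for our graphs.

Several ingredients of the proof come from earlier work. Gluing cycles in the order of their largest vertices is Foata's transformation, used for switch chains by Feder et al.\ \cite{Feder} and in \cite{KPS}. Inside a bounded range of layers we use the matching chain of Jerrum and Sinclair \cite{JS}. Our entropy bound follows Radhakrishnan \cite{Rad}, and is close to estimates of Cuckler and Kahn \cite{CK} and of Anari and Rezaei \cite{AR}. The iteration in Claim~\ref{cl:good} is the hole-filling device of Widman \cite{Wid}. Claim~\ref{cl:heal} is in the spirit of the Lyapunov criterion for Poincar\'e inequalities in \cite{BBCG}.

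\section{Preliminaries}
We write $N[v]$ for the closed neighbourhood of $v$ in $G=(V,E)$. Logarithms are natural, and $C$ denotes a constant that may change from line to line. In a clique chain we put $Q_j=\emptyset$ for integers $j\notin\{1,\dots,m\}$.

A graph is a unit interval graph if and only if its vertices can be numbered $1,\dots,n$ so that
\begin{equation}\label{eq:umbrella}
u<v<w \text{ and } uw\in E \quad\Longrightarrow\quad uv,vw\in E,
\end{equation}
see \cite{LO}. To make it a clique chain, repeatedly take the smallest unused vertex together with its larger neighbours as the next layer.\\

\noindent\emph{Covers, ports and links.} A \emph{cover} of $G$ is a permutation $\sigma$ of $V$ with $\sigma(v)\in N[v]$ for all $v$. Cycles of length one and two are allowed. The pairs $v\to\sigma(v)$ are its \emph{arcs}, and $E(\sigma)$ is the set of edges $v\sigma(v)$ with $\sigma(v)\ne v$. An arc or edge is \emph{inner} if its ends lie in the same layer. Let $\dH$ be the set of covers with a single cycle, so $|\dH|=2|\HH|$. A function on $\HH$ is also regarded as a function on $\dH$.

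Each vertex $v$ has an \emph{out-port} $v^+$ and an \emph{in-port} $v^-$, and the arc $u\to v$ uses $u^+$ and $v^-$. Let $P_j$ be the set of ports of $Q_j$. A \emph{link} is a pair $\{u^+,v^-\}$ where $u,v$ are adjacent and lie in consecutive layers. Let $\LL_j$ be the set of links between $Q_j$ and $Q_{j+1}$. Such a link is \emph{forward} if $u\in Q_j$ and \emph{backward} otherwise. A vector indexed by links is \emph{balanced} if, on each $\LL_j$, its forward and backward entries have the same sum. Its \emph{load} on a port is its sum over the links containing that port. A set of ports is \emph{balanced} if it has equally many out-ports and in-ports.

The non-inner arcs of a cover form a set $F$ of disjoint links with a balanced indicator vector. Ports not used by $F$ are \emph{free}. The set $P_j$ contains the same number $\kappa_j$ of free out-ports and free in-ports, and $F$ arises from exactly $\prod_j\kappa_j!$ covers. We write $S_j$ for the set of ports in $P_j$ used by $F\cap\LL_{j-1}$, and $T_j$ for the set of those used by $F\cap\LL_j$. Both sets are balanced.\\

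\noindent\emph{Windows.} A \emph{window} is a range $W=[a,b]$ of layers with $a<b$. The \emph{left part} of a cover consists of its arcs with an end in a layer before $a$. The \emph{right part} consists of its arcs with an end in a layer after $b$. A \emph{$W$-class} is the set of all covers with a given left part and a given right part. Put $S=S_a$ and $T=T_b$. The members of the class correspond to the perfect matchings of the bipartite graph on $(P_a\cup\dots\cup P_b)\setminus(S\cup T)$ whose edges are the possible arcs. Their number $Z(S,T)$ depends only on $S$ and $T$. It is positive for all balanced $S$ and $T$, because inner arcs alone give a perfect matching.

Let $\Omega_W$ be the set of covers in which every cycle meets a layer of $W$. It is a union of $W$-classes, since a cycle that avoids $W$ lies in the left or the right part. If $W$ contains a non-empty layer, then $\Omega_W$ contains every cover whose left and right parts come from two, possibly different, members of $\dH$.\\

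\noindent\emph{Markov chains and mixing times.} The $k$-switch chain is symmetric, and it performs each possible $k$-switch with probability at least $(2kn^{4k})^{-1}$. For $f:\HH\to\mathbb{R}$ with average $\bar f$, put
\[
\EE(f)=\sum_{H,H'\in\HH:\ |H\triangle H'|\le 2k}(f(H)-f(H'))^2 .
\]
Suppose that every $f$ satisfies
\begin{equation}\label{eq:poincare}
\sum_{H\in\HH}(f(H)-\bar f)^2\le n^C\,\EE(f).
\end{equation}
Then the chain is irreducible and its spectral gap is at least $n^{-C'}$ for a constant $C'$. By \cite[Proposition 1]{Sin}, it is within total variation distance $\epsilon$ of uniform after $n^{C'}\log(n!/\epsilon)$ steps from any initial state. This is what we mean by rapid mixing.\\

\noindent\emph{Entropy.} For $p,q\ge0$ let $\dv pq=p\log(p/q)-p+q\ge 0$, with $\dv00=0$. This function is jointly convex and homogeneous, so $\dv{\sum p_i}{\sum q_i}\le\sum\dv{p_i}{q_i}$. For every $K>e$,
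\begin{equation}\label{eq:dich}
p\le Kq\qquad\text{or}\qquad p\le \dv pq/(\log K-1).
\end{equation}
For $u\in[0,1]$ let
\[
h(u)=1+\int_0^1\log(1-t+tu)\,dt=\frac{u\log(1/u)}{1-u}.
\]
Then $h$ is increasing and concave, $h(0)=0$, $h(1)=1$, and $h(u)\le u(1+\log(1/u))$. We write $\operatorname{Ent}$ for Shannon entropy. The next two bounds are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:vdw}
If a bipartite graph has a fractional perfect matching $z$, then it has at least $\exp\big(\sum_e z_e\log(1/z_e)-\sum_e z_e\big)$ perfect matchings.
\end{lemma}

\begin{lemma}\label{lem:entropy}
Let $F$ be a random matching in a bipartite graph. Let $x_e=\Pr(e\in F)$, and let $p_y$ be the probability that $F$ misses the vertex $y$. Then
\[
\operatorname{Ent}(F)\le\sum_e x_e\log\frac1{x_e}+\sum_y p_y\log\frac1{p_y}-\sum_e x_e+\sum_e x_eh(x_e).
\]
\end{lemma}

\section{Reconnecting cycle covers}
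In this section we show that covers whose cycles all meet a short window can be treated as if they were Hamiltonian cycles. The following property is the only one we need beyond the layer structure.

\begin{definition}
A graph is \emph{$\rho$-reconnectable} if for every $c$ and every cover $\sigma$ with $c$ cycles there is a Hamiltonian cycle $H$ with $|H\setminus E(\sigma)|\le\rho c$.
\end{definition}

\begin{theorem}\label{thm:reconnect}
Hamiltonian unit interval graphs and $82$-linked clique chains are $6$-reconnectable.
\end{theorem}

\begin{proof}
View a cover as a $2$-regular multigraph, in which loops and double edges are allowed. It suffices to reduce the number of cycles by one, whenever it is at least two, while introducing at most six new edges. We do this by replacing two edges $uu'$ and $vv'$ with $uv$ and $u'v'$, which is allowed if $v\in N[u]$ and $v'\in N[u']$. If the two edges lie on different cycles, this is a \emph{merge}. If $u\neq v$ lie on one oriented cycle and $u',v'$ are their successors, it is a \emph{reversal}. A reversal gives a cycle on the same vertices that contains $uv$.

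\emph{Unit interval graphs.} Number the vertices as in \eqref{eq:umbrella}. A Hamiltonian graph has no cut vertex, so vertices whose numbers differ by at most $2$ are adjacent. Suppose that some cycle has an edge $uu'$ with $u<v<u'$, where $v$ lies on another cycle, and let $vv'$ be an edge of that cycle. By symmetry assume $v'\ge v$. Then \eqref{eq:umbrella} gives $v\in N[u]$ and $v'\in N[u']$, so we can merge.

Otherwise the cycles occupy disjoint intervals. Take two consecutive cycles, the first ending at $t$. Suppose that the first is not a loop and does not contain the edge $\{t-1,t\}$. Then the successors of $t-1$ and $t$ are smaller than $t-1$ and adjacent to it, and hence adjacent to each other. A reversal therefore creates the edge $\{t-1,t\}$. In the same way we may assume that the second cycle is a loop or contains $\{t+1,t+2\}$. These two edges or loops can be merged using edges of length at most $2$.

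\emph{Linked chains.} Two cycles can be merged if they have inner edges in the same layer, or if both have an edge between $Q_j$ and $Q_{j+1}$ for some $j$. Assume that neither happens. Then $m\ge2$ and every layer meets at most three cycles. The successors of the vertices of $Q_j$ lie in three layers. So a cycle with at least four vertices in $Q_j$ can be given an inner edge there by a reversal.

For $1\le j<m$, some ten of the $82$ matching edges between $Q_j$ and $Q_{j+1}$ have their left ends on one cycle $A_j$ and their right ends on one cycle $B_j$. Suppose $A_j\ne B_j$. Two of the ten edges, say $uv$ and $u'v'$ with $u,u'\in Q_j$, are such that the successors of $u,u'$ share a layer and the successors of $v,v'$ share a layer. Two reversals create $uu'$ and $vv'$, and then we merge.

So assume $A_j=B_j$ for all $j$. If $A_{j-1}\ne A_j$ for some $j$, give both cycles an inner edge in $Q_j$ and merge them. Otherwise a single cycle $A$ has at least ten vertices in every layer. By our assumption any other cycle lies inside one layer. Give $A$ an inner edge in that layer and merge.
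\end{proof}

\begin{lemma}[Embedding lemma]\label{lem:embed}
For all $\rho$ and $L$ there are constants $k$ and $C$ with the following property. Let $G$ be a $\rho$-reconnectable clique chain. For each window $W=[a,b]$ with $b-a\le L$ that contains a non-empty layer, there is an at most $n^C$-to-one map $\Phi_W:\Omega_W\to\HH$. Given $f:\HH\to\mathbb{R}$, put $f_W=f\circ\Phi_W$, and let $\bar f_W(\sigma)$ be the average of $f_W$ over the $W$-class of $\sigma$. Then, for any two such windows $W$ and $W'$, each of the sums
\[
\sum_{\sigma\in\dH}(f_W(\sigma)-f(\sigma))^2,\qquad
\sum_{\sigma\in\Omega_W\cap\Omega_{W'}}(f_W(\sigma)-f_{W'}(\sigma))^2,\qquad
\sum_{\sigma\in\Omega_W}(f_W(\sigma)-\bar f_W(\sigma))^2
\]
is at most $n^C\EE(f)$.
\end{lemma}

\begin{proof}
Constants in this proof depend only on $\rho$ and $L$. Fix an order on $V$. We give each cycle of $\sigma\in\Omega_W$ a type, and then glue together the cycles of each type.

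If the cycle has an inner arc in a layer of $[a-1,b+1]$, its type is $j$, the first such layer. Delete its inner arc in $Q_j$ with the largest head. List the paths obtained from the cycles of type $j$ in increasing order of their first vertices. Join them cyclically in this order by inner arcs, and record the first vertex of the list. This step can be undone. Walk along the new cycle from the recorded vertex and look at the heads of its inner arcs in $Q_j$. The paths start exactly at the heads that exceed all earlier ones.

Any other cycle uses a link in some $\LL_j$ with $a-1\le j\le b$. Its type is $j^*$ for the least such $j$. Delete its forward link and its backward link in $\LL_j$ with the largest tails. This leaves one path with both ends in $Q_j$ and one with both ends in $Q_{j+1}$. List the cycles of type $j^*$ by their least vertices. In this order, join the paths of the first kind into one cycle and the paths of the second kind into another, and record the first vertex of each. This step can also be undone, because the joining arcs are the only inner arcs of the two new cycles in $Q_j\cup Q_{j+1}$.

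The result is a cover $\sigma^*$ with at most $3L+7$ cycles. Let $\Phi_W(\sigma)$ be a Hamiltonian cycle, depending only on $\sigma^*$, with $|\Phi_W(\sigma)\triangle E(\sigma^*)|\le2\rho(3L+7)$. The set $E(\sigma^*)$ determines $\sigma^*$ up to the orientations of its cycles, and $\sigma^*$ and the $O(1)$ recorded vertices determine $\sigma$. Hence $\Phi_W$ is at most $n^C$-to-one.

If $\sigma$ and $\sigma'$ differ in $t$ arcs, then all but at most $t$ cycles of each are cycles of the other. Inserting a cycle into a list, or removing one, alters $O(1)$ deleted and joining arcs. Therefore
\begin{equation}\label{eq:lip}
|\Phi_W(\sigma)\triangle\Phi_W(\sigma')|=O(t+1).
\end{equation}

We use the following observation for all three sums. Let $\Psi,\Psi'$ be maps from a set into $\HH$ whose values always differ by a $k$-switch, and let $\Psi$ be at most $n^C$-to-one. Then $\sum(f\circ\Psi-f\circ\Psi')^2\le n^C\EE(f)$. This bounds the first sum once $k$ is large enough, because $\Phi_W$ changes $O(1)$ edges of a member of $\dH$.

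For the second sum, define $\Psi_i$ on $\Omega_W\cap\Omega_{W'}$, for $0\le i\le n$, as follows. Glue the cycles that contain one of the first $i$ vertices by the rule for $W'$. Separately, glue the other cycles by the rule for $W$. Then pass to a Hamiltonian cycle as before. We have $\Psi_0=\Phi_W$ and $\Psi_n=\Phi_{W'}$, every $\Psi_i$ is at most $n^C$-to-one, and $\Psi_i(\sigma)$ and $\Psi_{i+1}(\sigma)$ differ in $O(1)$ edges. Now apply the observation and the Cauchy--Schwarz inequality.

For the third sum, view a $W$-class as the set of perfect matchings of a bipartite graph on ports. Let $\mathcal N$ be the set of its perfect and near-perfect matchings. We first turn each $M\in\mathcal N$ into a perfect matching $\pi(M)$ by changing $O(L)$ arcs. Suppose $M$ misses $u^+\in P_i$ and $v^-\in P_{i'}$. If $i=i'$, add $u\to v$. If $i<i'$, counting ports shows that $M$ has one more backward link than forward links in $\LL_i$. Replace a backward link $w'\to w$ there by the inner arc $u\to w$. This moves the unmatched out-port to $P_{i+1}$, and we repeat. The case $i>i'$ is symmetric.

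It follows that $|\mathcal N|$ is at most $n^C$ times the number of perfect matchings. Under this condition Jerrum and Sinclair \cite{JS} proved that the chain on $\mathcal N$ which adds, deletes or exchanges one edge has inverse-polynomial spectral gap. That is, every function $g$ on $\mathcal N$, with average $\bar g$, satisfies
\[
\sum_{M\in\mathcal N}(g(M)-\bar g)^2\le n^C\sum_{M,M'\in\mathcal N:\ |M\triangle M'|\le2}(g(M)-g(M'))^2 .
\]
Take $g=f_W\circ\pi$ and sum over all classes in $\Omega_W$. The left side is then at least the third sum. On the right side, the map $(M,M')\mapsto\Phi_W(\pi(M))$ is at most $n^C$-to-one over all classes together. By \eqref{eq:lip}, $\Phi_W(\pi(M))$ and $\Phi_W(\pi(M'))$ differ by a $k$-switch for large enough $k$. The observation completes the proof.
\end{proof}

\section{Counting the covers in a window}\label{sec:count}
In this section $G$ is any clique chain. We first define the quantities $\Delta_j$ and then state the main estimate, Theorem~\ref{thm:window}.

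Choose positive numbers $\gamma_v$ with $\gamma_u\sum_{v\in N[u]}\gamma_v=1$ for every $u$. This is a symmetric matrix scaling. It is obtained as $\gamma_v=e^{t_v}$ at a minimiser of the coercive function $\frac12\sum_u\sum_{v\in N[u]}e^{t_u+t_v}-\sum_ut_u$. Clearly $\gamma_v\le1$, and hence $\gamma_v\ge1/n$. Put $\Gamma_j=\sum_{v\in Q_j}\gamma_v$. A port $y$ of $v$ inherits $\gamma_y=\gamma_v$, and a link $e=\{y,z\}$ has weight $w_e=\gamma_y\gamma_z$. For $y\in P_j$ define
\[
\ell_y=\sum_{y\in e\in\LL_{j-1}}w_e,\qquad c_y=\gamma_y\Gamma_j,\qquad r_y=\sum_{y\in e\in\LL_j}w_e .
\]
These numbers agree for the two ports of a vertex $v$, and we also write them as $\ell_v,c_v,r_v$. We have
\begin{equation}\label{eq:weights}
\ell_y+c_y+r_y=1,\qquad \ell_y\le\gamma_y\Gamma_{j-1},\qquad r_y\le\gamma_y\Gamma_{j+1},\qquad \sum_{v\in Q_j}\gamma_v^2\le1,
\end{equation}
where the last inequality follows from $\gamma_v\Gamma_j\le1$.

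Let $S\subseteq P_j$ be balanced. To \emph{condition on $S$} means the following. For each $y\in P_j$, multiply $c_y$, and the weight of every link in $\LL_j$ that contains $y$, by $\mathbf 1_{y\notin S}/(1-\ell_y)$. All other weights stay the same. We denote the resulting weights by $\hat c_y$ and $\hat w_e$.

\begin{definition}
An \emph{extension} of $S$ is a balanced non-negative vector $x$ on $\bigcup_{i\ge j}\LL_i$ that equals $w$ on $\LL_i$ for $i\ge j+3$, and whose \emph{slack} $p_y=\mathbf 1_{y\notin S}-\sum_{e\ni y}x_e$ is non-negative on $\bigcup_{i\ge j}P_i$. Its \emph{cost} is $\sum_e\dv{x_e}{\hat w_e}+\sum_y\dv{p_y}{\hat c_y}$. Let $D^\rt_j(S)$ be the least cost of an extension, and let $R^\rt_j(S)=\sum_{e\in\LL_j}\hat w_eh(\hat w_e)$.
\end{definition}

The least cost is finite, as we may take $x=0$ on $\LL_j\cup\LL_{j+1}\cup\LL_{j+2}$. By reversing the order of the layers we define conditioning on $T\subseteq P_j$ from the right, and the numbers $D_j^\lt(T)$ and $R_j^\lt(T)$. For a cover put $d_j=\dv{\kappa_j}{\Gamma_j^2}$ and
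\[
\Delta_j=D^\rt_j(S_j)+R^\rt_j(S_j)+D^\lt_j(T_j)+R^\lt_j(T_j)+d_j .
\]
This depends only on the links of the cover, and it is zero if $Q_j=\emptyset$. A \emph{checkpoint} is a multiple of $4$. A primed sum $\sum'$ runs over the checkpoints $j$ with $a<j<b$.

\begin{theorem}\label{thm:window}
There is an absolute constant $C_0\geq 1$ with the following property. Let $W=[a,b]$, where $a,b$ are checkpoints and $b-a\ge8$. Then there is a positive function of the form $N(S,T)=N^\rt(S)N^\lt(T)$ such that every $W$-class $\mathcal C$, with $S=S_a$ and $T=T_b$, satisfies
\begin{gather}
Z(S,T)\ge N(S,T)\exp\big(-D^\rt_a(S)-D_b^\lt(T)\big),\label{eq:lower}\\
\sum_{\sigma\in\mathcal C}\exp\Big(\frac1{C_0}{\sum}'\Delta_j(\sigma)-C_0\big(\Delta_a(\sigma)+\Delta_b(\sigma)\big)\Big)\le N(S,T)\,n^{C_0(b-a)}.\label{eq:upper}
\end{gather}
\end{theorem}

The proof relies on the following lemma. It says that any way of continuing from $S$ can be brought back to the weights $w$ at a comparable cost.

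\begin{lemma}[Cut-off lemma]\label{lem:cutoff}
Let $S\subseteq P_j$ be balanced. Let $x$ be a balanced non-negative vector on $\LL_j\cup\LL_{j+1}$ whose load is zero on $S$ and at most one on every port, and let $p$ be its slack on $P_j\cup P_{j+1}$. Then $D_j^\rt(S)\le80I$, where
\[
I=\sum_{e\in\LL_j\cup\LL_{j+1}}\dv{x_e}{\hat w_e}+\sum_{y\in P_j\cup P_{j+1}}\dv{p_y}{\hat c_y}.
\]
\end{lemma}

\begin{proof}
Put $\varphi_c(t)=\dv{c+|t|}{c}=\int_0^{|t|}\log(1+s/c)\,ds$. This function is convex in $t$ and decreasing in $c$. It satisfies $\varphi_c(2t)\le4\varphi_c(t)$, and hence $\varphi_c(s+t)\le2\varphi_c(s)+2\varphi_c(t)$. Moreover, $t^2/(2c+2|t|)\le\varphi_c(t)\le t^2/(2c)$. For $-c\le t\le0$ we have $t^2/(2c)\le\dv{c+t}{c}\le t^2/c$, and so
\[
\varphi_c(t)\le\dv{c+t}{c}\le4\varphi_c(t)\qquad\text{for all }t\ge-c.
\]

Let $J=j+1$ if $\Gamma_{j+1}\ge\Gamma_{j+2}$, and let $J=j+2$ otherwise. For $y\in P_J$, let $\ell_y+\delta_y$ be the load that $x$ puts on $y$ through $\LL_{J-1}$. We claim that
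\begin{equation}\label{eq:budget}
\sum_{y\in P_J}\varphi_{c_y}(\delta_y)\le2I .
\end{equation}
If $J=j+2$, then $\ell_y\le c_y$ by \eqref{eq:weights}, so
\[
\varphi_{c_y}(\delta_y)\le\dv{\ell_y+\delta_y}{\ell_y}\le\sum_{y\in e\in\LL_{j+1}}\dv{x_e}{w_e}.
\]
If $J=j+1$, then $r_y\le c_y$. Let $r_y'$ be the load on $y$ through $\LL_{j+1}$. Then $-\delta_y=(p_y-c_y)+(r'_y-r_y)$, so
\[
\varphi_{c_y}(\delta_y)\le2\,\dv{p_y}{c_y}+2\,\dv{r'_y}{r_y}\le2\,\dv{p_y}{c_y}+2\sum_{y\in e\in\LL_{j+1}}\dv{x_e}{w_e}.
\]
In both cases, summing over $y$ gives \eqref{eq:budget}.

For $v\in Q_J$ put $\xi_v=\max\{0,\delta_{v^+}-c_v,\delta_{v^-}-c_v\}$. Loads are at most one, so $\xi_v\le r_v$. Put $\eta_v=\xi_v/r_v\in[0,1]$, with $\eta_v=0$ if $r_v=0$. We define an extension as follows. It equals $x$ on the link sets before $\LL_J$, and it equals $w$ on those after $\LL_J$. On a link $e\in\LL_J$ containing either port of $v\in Q_J$ it equals $(1-\eta_v)w_e$. Since the two ports of $v$ are treated alike, this vector is balanced. Its slack is $c_v-\delta_y+\xi_v\ge0$ at a port $y$ of $v\in Q_J$. At a port $z\in P_{J+1}$ it is $c_z+\gamma_z\sum_v\gamma_v\eta_v$, where the sum is over the neighbours in $Q_J$ of the vertex of $z$.

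The links before $\LL_J$ and the ports before $P_J$ contribute at most $I$ to the cost. To bound the other terms, let $\delta_v^*=\max\{|\delta_{v^+}|,|\delta_{v^-}|\}$ and $b_v=\varphi_{c_v}(\delta^*_v)$.
\begin{itemize}
\item The slack at each port of $v\in Q_J$ differs from $c_v$ by at most $2\delta_v^*$. So the two ports contribute at most $32b_v$.
\item As $\dv{1-\eta}{1}\le\eta$, the links in $\LL_J$ contribute at most $2\sum_v\xi_v$.
\item As $\sum_{z\in P_{J+1}}\gamma_z^2/(2c_z)\le1$, the ports in $P_{J+1}$ contribute at most $(\sum_v\gamma_v\eta_v)^2$. By the Cauchy--Schwarz inequality this is at most $\sum_vc_v\eta_v^2$.
\end{itemize}
Only vertices with $\xi_v>0$ appear in the last two items. Such a vertex has $c_v+\xi_v\le\delta_v^*$, and convexity gives $b_v\ge(\delta_v^*/c_v)\varphi_{c_v}(c_v)\ge\delta^*_v/3$. So it contributes at most $6b_v$ to these two items. By \eqref{eq:budget}, the total cost is at most $I+38\sum_vb_v\le77I$.
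\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
We begin with two identities. A \emph{segment} is a range $[i,i']$ of at least five layers, with the links $\LL_i,\dots,\LL_{i'-1}$. Its left end is conditioned on a set of ports. Its right end is either conditioned on a set of ports or \emph{open}. At an open end we put $\hat c_y=1-\ell_y$ for $y\in P_{i'}$. Ports in the conditioning sets are discarded, together with their links' variables.

Let $x,p$ be non-negative, with $p_y+\sum_{e\ni y}x_e=1$ at each remaining port, and let $I=\sum\dv{x_e}{\hat w_e}+\sum\dv{p_y}{\hat c_y}$. Then
\begin{equation}\label{eq:identity}
\sum_e x_e\log\frac{\hat w_e}{x_e}+\sum_yp_y\log\frac{\hat c_y}{p_y}-\sum_ex_e=-I-\sum_ew_e ,
\end{equation}
where the last sum is over all links of the segment. Indeed, the left side plus $I$ equals $\sum\hat w_e+\sum\hat c_y-(2\sum x_e+\sum p_y)$, and the bracket is the number of remaining ports. At a conditioned end, the terms $\hat c_y$ and $\hat w_e$ at each port add up to one and cancel that port. Every other port satisfies $\hat c_y+\sum_{e\ni y}w_e=1$. A link at a conditioned end contains one such port and every other link contains two, so what is left is $-\sum_ew_e$.

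Now take the segment $W$, conditioned on $S$ and $T$. Let $\hat\gamma_y$ be $\gamma_y/(1-\ell_y)$ on $P_a$, $\gamma_y/(1-r_y)$ on $P_b$, and $\gamma_y$ on the other ports of $W$. Define
\[
N(S,T)=\exp\Big(-\sum_ew_e-\sum_{j=a}^b\Gamma_j^2\Big)\prod_{y\notin S\cup T}\hat\gamma_y^{-1},
\]
which has the required product form. Suppose that $x$ is balanced, and let $\kappa_j$ be the sum of $p$ over the out-ports in $P_j$. This is also its sum over the in-ports. On the remaining ports we have $\hat w_{\{y,z\}}=\hat\gamma_y\hat\gamma_z$ and $\hat c_y=\hat\gamma_y\Gamma_j$. Therefore
\begin{equation}\label{eq:N}
-\log N(S,T)=\sum_ex_e\log\hat w_e+\sum_yp_y\log\hat c_y+\sum_ew_e+\sum_{j=a}^b\big(\Gamma_j^2-\kappa_j\log\Gamma_j^2\big).
\end{equation}

\emph{The lower bound.} Let $x$ be an optimal extension of $S$ on the first three link sets of $W$, an optimal extension of $T$ on the last three, and $w$ in between. Then $I=D^\rt_a(S)+D^\lt_b(T)$. Give each inner arc $u\to v$ in $Q_j$ the weight $p_{u^+}p_{v^-}/\kappa_j$, or zero if $\kappa_j=0$. Together with $x$ this is a fractional perfect matching, so Lemma~\ref{lem:vdw} gives
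\[
\log Z(S,T)\ge\sum_ex_e\log\frac1{x_e}+\sum_yp_y\log\frac1{p_y}-\sum_ex_e+\sum_j(\kappa_j\log\kappa_j-\kappa_j).
\]
Adding \eqref{eq:N} and using \eqref{eq:identity}, we get $\log(Z/N)\ge-I+\sum_j\dv{\kappa_j}{\Gamma_j^2}\ge-I$. This is \eqref{eq:lower}.

\emph{The upper bound.} Fix $\kappa_a,\dots,\kappa_b$. Let $F$ be a random link set inside $W$, with any distribution, that always comes from a member of $\mathcal C$ with these values. Put
\[
\Xi=\operatorname{Ent}(F)+\sum_{j=a}^b\log\kappa_j!-\log N(S,T).
\]
We will show that, for an absolute constant $C$,
\begin{equation}\label{eq:goal}
\Xi\le C(b-a)\log n+C\,\Ex(\Delta_a+\Delta_b)-\frac1C\,\Ex{\sum}'\big(D^\rt_j(S_j)+R^\rt_j(S_j)+d_j\big).
\end{equation}
Averaging \eqref{eq:goal} with its mirror image replaces the last term by $-\frac1{2C}\Ex\sum'\Delta_j$. Now choose the law of $F$ proportional to the summand in \eqref{eq:upper}, with $C_0\geq 2C$. The resulting inequality says that the covers with the given values $\kappa_j$ contribute at most $N(S,T)n^{C(b-a)}$ to \eqref{eq:upper}. There are at most $(n+1)^{b-a+1}$ choices of these values, so \eqref{eq:upper} follows for large enough $C_0$.

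For $j=a,a+4,\dots,b-4$, let \emph{block $j$} be the segment $[j,j+4]$ conditioned on $S_j$ at its left end. Its right end is conditioned on $T$ if $j+4=b$, and is open otherwise. Let $F_j$ be the set of links of $F$ in block $j$. Let $\omega_j$ be the product of $\hat w_e$ over $F_j$ and of $\hat c_y$ over the remaining ports of the block that $F_j$ misses.

At a checkpoint $j$ with $a<j<b$, each $y\in P_j\setminus S_j$ contributes a factor $1-\ell_y$ to $\omega_{j-4}$, and this cancels the conditioning in $\omega_j$. So $\sum_j\log\omega_j$ equals the first two sums in \eqref{eq:N}, taken at the indicator vector of $F$. We also have $\kappa_j!\le3n(\kappa_j/e)^{\kappa_j}$ and $\operatorname{Ent}(F)\le\sum_j\operatorname{Ent}(F_j\mid S_j)$. Hence
\[
\Xi\le\sum_{\text{blocks }j}\big(\operatorname{Ent}(F_j\mid S_j)+\Ex\log\omega_j\big)+\sum_ew_e+\sum_{j=a}^b\big(d_j+\log3n\big).
\]
In block $j$, let $x_e$ and $p_y$ be the probabilities, given $S_j$, that $F_j$ contains $e$ and that it misses $y$. Let $I_j$ be the corresponding value of $I$, and put $\mathcal I=\sum_j\Ex I_j$. Lemma~\ref{lem:entropy} and \eqref{eq:identity} give
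\begin{equation}\label{eq:master}
\Xi\le-\mathcal I+\sum_{j=a}^b\big(d_j+\log3n\big)+\Ex\sum_ex_eh(x_e).
\end{equation}
We now bound four quantities in terms of $\mathcal I$.

\emph{(a) We have $\sum_{a<j<b}d_j\le\mathcal I/2$.} If $j$ is not a checkpoint, then the terms $\dv{p_y}{c_y}$ with $y\in P_j$ add up to at least $2d_j$, by subadditivity over the out-ports and over the in-ports. Suppose $j$ is a checkpoint. For $y\in P_j$ let $q_y=\Pr(y\notin S_j)$, and let $\bar p_y$ be the probability that $y$ is free. Consider the term of $y$ in block $j-4$, its term in block $j$, and the terms of its links in $\LL_j$. By convexity their total expectation is at least
\[
\dv{q_y}{1-\ell_y}+d\Big(\bar p_y\,\Big\|\,\frac{q_yc_y}{1-\ell_y}\Big)+d\Big(q_y-\bar p_y\,\Big\|\,\frac{q_yr_y}{1-\ell_y}\Big)=\dv{\bar p_y}{c_y}+\dv{q_y-\bar p_y}{r_y}.
\]
Summing over $y\in P_j$ again gives at least $2d_j$. No term of $\mathcal I$ has been used twice, so (a) follows.

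\emph{(b) For each fixed $\varepsilon>0$ we have $\sum'\Ex R^\rt_j(S_j)\le\varepsilon\mathcal I+C_\varepsilon(b-a)\log n$.} Write $R_j^\rt(S_j)=\sum_{y\in P_j\setminus S_j}t_y$, where $t_y$ is the sum of $uh(u)$ over the numbers $u=w_e/(1-\ell_y)$ with $y\in e\in\LL_j$. These numbers add up to at most one, so $t_y\le1$. Each of them is at least $n^{-2}$, so $h(u)\le3u\log n$. Using \eqref{eq:weights} and $1-\ell_y\ge c_y$, we get
\[
\sum_{y\in P_j}(1-\ell_y)t_y\le3\log n\sum_{y\in P_j}\frac{\gamma_y^2}{c_y}\le6\log n .
\]
By \eqref{eq:dich}, $q_yt_y\le K(1-\ell_y)t_y+\dv{q_y}{1-\ell_y}/(\log K-1)$. As noted in (a), the terms $\dv{q_y}{1-\ell_y}$ add up to at most $\mathcal I$. Taking $K=e^{1+1/\varepsilon}$ proves (b).

\emph{(c) We have $\Ex\sum_ex_eh(x_e)\le\mathcal I/4+C(b-a)\log n+e^{18}\big(R_a^\rt(S)+R_b^\lt(T)\big)$.} Apply \eqref{eq:dich} with $K=e^9$. Since $h$ is increasing, concave and at most one,
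\[
x_eh(x_e)\le e^{18}\,\hat w_eh(\hat w_e)+\tfrac18\dv{x_e}{\hat w_e}.
\]
On an unconditioned link set $\LL_i$ we have $\sum w_eh(w_e)\le3\log n\sum w_e^2\le6\log n$, by \eqref{eq:weights}. The conditioned link sets contribute $R_a^\rt(S)+R^\lt_b(T)+\sum'R^\rt_j(S_j)$ to $\sum\hat w_eh(\hat w_e)$. Now use (b) with $\varepsilon=e^{-18}/8$.

\emph{(d) We have $\sum'\Ex D^\rt_j(S_j)\le80\,\mathcal I$.} The vector $x$ of block $j$ is balanced, because it is an average of balanced vectors. So Lemma~\ref{lem:cutoff} gives $D_j^\rt(S_j)\le80I_j$.

Substituting (a) and (c) into \eqref{eq:master} gives
\[
\Xi\le-\mathcal I/4+C(b-a)\log n+C\,\Ex(\Delta_a+\Delta_b).
\]
By (a), (b) and (d), the expectation of the primed sum in \eqref{eq:goal} is at most $82\,\mathcal I+C(b-a)\log n$. This proves \eqref{eq:goal}, and with it the theorem.
\end{proof}

\section{Rapid mixing for clique chains}
We can now prove the main theorem. Together with Theorem~\ref{thm:reconnect}, it gives contributions (i) and (ii).

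\begin{theorem}\label{thm:main}
For every $\rho$ there are constants $k$ and $C$ such that, on every $\rho$-reconnectable clique chain with $n$ vertices, the $k$-switch Markov chain is irreducible and mixes to within $\epsilon$ in at most $n^C\log(2/\epsilon)$ steps.
\end{theorem}

\begin{proof}
We verify \eqref{eq:poincare}. The constants are chosen in the following order. Let $C_0$ be as in Theorem~\ref{thm:window}, and put $C_1=C_0(C_0+1)$ and $\theta=C_1/(C_1+1)$. Choose an integer $M\ge2$ with $\theta^M(2M+1)\le\frac12$, and put $L=8M$. Let $k$ and $C_2$ be the constants given by Lemma~\ref{lem:embed} for $\rho$ and $L$. Finally, let $A$ be a large constant, specified below.

Let $\mathcal W$ be the set of windows $[a,b]$ that contain a non-empty layer, where $a,b$ are checkpoints and $8\le b-a\le L$. Then $|\mathcal W|\le L^2n$. A cover is \emph{atypical} in such a window if
\[
{\sum}'\Delta_j>C_1(\Delta_a+\Delta_b)+A\log n .
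\]
For an atypical cover, the summand in \eqref{eq:upper} is at least $n^{A/C_0}\exp\big(D_a^\rt(S)+D_b^\lt(T)\big)$. By \eqref{eq:lower}, the atypical covers therefore form a fraction at most $\eta=n^{C_0L-A/C_0}$ of every class. We choose $A$ so that
\begin{equation}\label{eq:eta}
\eta\cdot L^2n\cdot n^{C_2}\le1/8 .
\end{equation}
Let $\GG$ be the set of members of $\dH$ that are not atypical in any window of $\mathcal W$. The rest of the proof consists of three claims.

\begin{claim}\label{cl:good}
We have $|\GG|\ge|\HH|$, and every member of $\GG$ has $\Delta_j\le2MA\log n$ at every checkpoint $j$.
\end{claim}

\begin{claim}\label{cl:sweep}
If $X$ and $Y$ are independent and uniform in $\GG$, then every $f:\HH\to\mathbb{R}$ satisfies $\Ex(f(X)-f(Y))^2\le n^C\EE(f)/|\HH|$.
\end{claim}

\begin{claim}\label{cl:heal}
Every $f:\HH\to\mathbb{R}$ satisfies $\sum_{\sigma\in\dH}f(\sigma)^2\le2\sum_{\sigma\in\GG}f(\sigma)^2+n^C\EE(f)$.
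\end{claim}

Given $f$, subtract a constant so that it has mean zero on $\GG$. Claim~\ref{cl:sweep} then gives $\sum_{\sigma\in\GG}f(\sigma)^2\le n^C\EE(f)$, and Claim~\ref{cl:heal} gives \eqref{eq:poincare}. It remains to prove the claims.

\begin{proof}[Proof of Claim~\ref{cl:good}]
Each $\Omega_W$ is a union of classes, contains $\dH$, and has at most $n^{C_2}|\HH|$ members. So \eqref{eq:eta} gives $|\dH\setminus\GG|\le|\HH|/8$, which proves the first statement.

For a member of $\GG$, let $j$ be a checkpoint at which $\Delta_j$ is largest. We may assume $\Delta_j>0$, so $Q_j\ne\emptyset$. Put $\Sigma_s=\sum_{|i|\le s}\Delta_{j+4i}$. For $1\le s\le M$ the window $[j-4s,j+4s]$ lies in $\mathcal W$, so
\[
\Sigma_{s-1}\le C_1(\Sigma_s-\Sigma_{s-1})+A\log n .
\]
Hence $\Sigma_{s-1}\le\theta\Sigma_s+A\log n$. Iterating, we find
\[
\Delta_j=\Sigma_0\le\theta^M(2M+1)\Delta_j+MA\log n\le\Delta_j/2+MA\log n. \qedhere
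\]
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:sweep}]
For $-1\le i\le q=\lfloor m/4\rfloor$ let $W_i=[4i,4i+8]$. Let $X_i$ be a uniformly random member of the $W_i$-class that has the left part of $Y$ and the right part of $X$. Then $X_i\in\Omega_{W_i}$. We first show that, for every $\sigma$,
\begin{equation}\label{eq:density}
\Pr(X_i=\sigma)\le n^C/|\HH| .
\end{equation}

Call a left or right part \emph{good} if it occurs in a member of $\GG$. By Claim~\ref{cl:good} and Theorem~\ref{thm:window}, a class with good left and right parts has at least $n^{-C}N^\rt(S)N^\lt(T)$ members, and at most $n^CN^\rt(S)N^\lt(T)$ of them lie in $\GG$. Let $\alpha$ be the sum of $N^\rt$ over all good left parts, and let $\beta$ be the sum of $N^\lt$ over all good right parts. Any two good parts determine a class inside $\Omega_{W_i}$, so
\[
\alpha\beta\le n^C|\Omega_{W_i}|\le n^{C+C_2}|\HH| .
\]
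We may assume that both parts of $\sigma$ are good. At most $n^CN^\rt(S)\beta$ members of $\GG$ share its left part, and at most $n^C\alpha N^\lt(T)$ share its right part. Therefore
\[
\Pr(X_i=\sigma)\le\frac{n^{2C}\alpha\beta\,N^\rt(S)N^\lt(T)}{|\GG|^2\,Z(S,T)}\le\frac{n^{3C}\alpha\beta}{|\HH|^2},
\]
which gives \eqref{eq:density}. The same bound clearly holds for $X$ and $Y$.

Put $U_i=[4i,4i+12]$. Then $X_i$ and $X_{i+1}$ lie in the same $U_i$-class. Also, $X$ and $X_{-1}$ lie in the same $W_{-1}$-class, and $X_q$ and $Y$ lie in the same $W_q$-class. Consider the following sequence of $O(n)$ numbers:
\begin{multline*}
f(X),\ f_{W_{-1}}(X),\ f_{W_{-1}}(X_{-1}),\ \dots,\ f_{W_i}(X_i),\ f_{U_i}(X_i),\ f_{U_i}(X_{i+1}),\\
f_{W_{i+1}}(X_{i+1}),\ \dots,\ f_{W_q}(X_q),\ f_{W_q}(Y),\ f(Y).
\end{multline*}
By \eqref{eq:density} and Lemma~\ref{lem:embed}, each step has expected square at most $n^C\EE(f)/|\HH|$. For the first and the last step, use the first sum in the lemma. For a step that changes the window, use the second sum. For a step that changes the cover within a class, compare both values with the class average and use the third sum. The Cauchy--Schwarz inequality finishes the proof.
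\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:heal}]
For each $\sigma\in\dH\setminus\GG$ choose a window $W\in\mathcal W$ in which it is atypical. Draw $\sigma'$ uniformly from its $W$-class and put $H_\sigma=\Phi_W(\sigma')$. Since
\[
f(\sigma)-f(H_\sigma)=(f(\sigma)-f_W(\sigma))+(f_W(\sigma)-\bar f_W(\sigma))+(\bar f_W(\sigma')-f_W(\sigma')),
\]
Lemma~\ref{lem:embed}, summed over $\mathcal W$, gives $\sum_{\sigma\notin\GG}\Ex(f(\sigma)-f(H_\sigma))^2\le n^C\EE(f)$.

For fixed $W$ and $\sigma'$, the probabilities of drawing $\sigma'$ from the atypical members of its class add up to at most $\eta$. So \eqref{eq:eta} gives $\sum_{\sigma\notin\GG}\Pr(H_\sigma=H)\le1/8$ for every $H\in\HH$. Consequently,
\[
\sum_{\sigma\notin\GG}f(\sigma)^2\le2n^C\EE(f)+2\sum_{\sigma\notin\GG}\Ex f(H_\sigma)^2\le2n^C\EE(f)+\frac18\sum_{\sigma\in\dH}f(\sigma)^2 .
\]
Add $\sum_{\sigma\in\GG}f(\sigma)^2$ to both sides and rearrange.
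\end{proof}

The three claims are established, and the theorem follows.
\end{proof}

\subsection{Approximate counting}
\begin{corollary}
There is an FPRAS for the number of Hamiltonian cycles in unit interval graphs, and in $82$-linked clique chains given with their layers.
\end{corollary}

\begin{proof}
We delete edges one at a time while staying in the class. In a unit interval graph numbered as in \eqref{eq:umbrella}, the answer is zero unless all vertices whose numbers differ by at most $2$ are adjacent. If they are, the proof of Theorem~\ref{thm:reconnect} applies. We repeatedly delete an edge $uv$ with $v-u\geq3$ as large as possible, which preserves \eqref{eq:umbrella}. We end with the square of a path, which has exactly one Hamiltonian cycle.

In a linked chain, fix a matching of size $82$ between each pair of consecutive layers and delete the other edges between layers. The Hamiltonian cycles of the final graph can be counted exactly by dynamic programming along the chain. The state records which of the $82$ edges are used and how the paths on their left pair them up. Each step only requires the number of ways to cover a clique by disjoint paths with prescribed ends.

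Suppose we delete $e=uv$ from the current graph $G'$, with $u$ to the left of $v$. Let $H$ be a Hamiltonian cycle containing $e$, oriented so that $u\to v$. Then $H$ has an arc $v'\to u'$ that crosses back over the same cut. In the first case we take the cut just after $u$, and in the second case the cut between the two layers. Replacing the two arcs by $u\to u'$ and $v'\to v$ gives a cover of $G'-e$ with two cycles. By Theorem~\ref{thm:reconnect}, $H$ is within $O(1)$ edges of a Hamiltonian cycle of $G'-e$. Hence $|\mathcal H_{G'-e}|\ge n^{-C}|\mathcal H_{G'}|$.

Each ratio $|\mathcal H_{G'-e}|/|\mathcal H_{G'}|$ can therefore be estimated from polynomially many samples, which Theorem~\ref{thm:main} supplies. An initial state is found by running the procedure of Theorem~\ref{thm:reconnect} on the identity cover. Multiplying the estimates gives an FPRAS, as in \cite{JVV}.
\end{proof}

\subsection{Remarks regarding the assumptions}\label{sec:remarks}
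The size of the switches can be reduced whenever the strong irreducibility of \cite{KPS} is available. Suppose that, in some class of $\rho$-reconnectable clique chains, any two Hamiltonian cycles that differ by a $k$-switch are joined by a bounded number of $k'$-switches. Each $k'$-switch then lies on only polynomially many of these paths, so $\EE(f)\le n^C\mathcal E_{k'}(f)$ and the $k'$-switch chain also mixes rapidly. Takaoka's theorem \cite{Tak} gives $2$-switch irreducibility for unit interval graphs. We have not proved the strong form that this argument would need.

Our results do not cover monotone graphs, for two reasons. First, Lemma~\ref{lem:cutoff} uses the fact that the two ports of a vertex have equal weights, and a bipartite graph has no such symmetry in general. Second, a monotone graph can have edges that pass over many consecutive complete bipartite pieces, so a window of bounded length no longer separates left from right.

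\appendix
\section{Entropy bounds for matchings}\label{app}
\begin{proof}[Proof of Lemma~\ref{lem:vdw}]
Let each side of the graph have $s=\sum_ez_e$ vertices. We may assume that $z$ maximises $\sum_ez_e\log(1/z_e)$. By Lagrange multipliers, $z_{uv}=\alpha_u\beta_v$ on its support. So every perfect matching in the support has the same weight $\prod_u\alpha_u\prod_v\beta_v=\exp(\sum_ez_e\log z_e)$. By the theorem of Egorychev \cite{Ego} and Falikman \cite{Fal}, the permanent of an $s\times s$ doubly stochastic matrix is at least $s!/s^s\ge e^{-s}$. The total weight of these matchings is therefore at least $e^{-s}$, and the bound follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:entropy}]
Give the vertices $u$ on one side independent uniform times $t_u\in[0,1]$, independent of $F$, and reveal their partners in order of time. Given $t_u=t$, a neighbour $v$ of $u$ has not been taken before time $t$ with probability
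\[
\lambda_{uv}(t)=1-t(1-p_v-x_{uv}).
\]
When $u$ is reached, assign the weight $p_u$ to the outcome that $u$ is unmatched, and the weight $x_{uv}/\lambda_{uv}(t_u)$ to each neighbour $v$ not yet taken. The total weight $Y_u$ has expectation one. By Gibbs' inequality, the conditional entropy of the outcome at $u$ is at most $\Ex\log Y_u\le0$ plus the expected value of minus the logarithm of its weight. Since $\int_0^1\log\lambda_{uv}(t)\,dt=h(p_v+x_{uv})-1$, the chain rule gives
\[
\operatorname{Ent}(F)\le\sum_up_u\log\frac1{p_u}+\sum_{uv}x_{uv}\Big(\log\frac1{x_{uv}}-1+h(p_v+x_{uv})\Big).
\]
By concavity, $h(p_v+x_{uv})\le h(p_v)+h(x_{uv})$. Finally, $\sum_ux_{uv}h(p_v)=(1-p_v)h(p_v)=p_v\log(1/p_v)$.
\end{proof}

\end{document}
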